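\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cups and caps with collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest size of a planar set with at most $t$ points on a
line and with no long cup or cap. For $t=2$ this size was found by
Erd\H{o}s and Szekeres. For larger $t$, the bounds of Conlon, Fox, He,
Mubayi, Suk and Verstra\"ete differ by an unbounded factor. We find the
exact value for all $t\ge 36$ and all lengths of cups and caps, and the
value up to a factor of $3$ for every $t$. The answer depends on the
numbers of even and odd words in two letters. The extremal construction
also improves the lower bound in the ``big line or big convex polygon''
problem.
\end{abstract}

\section{Introduction}

Our subject is the cups--caps theorem for point sets that need not be in
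general position. Let $F_t(a,b)$ be the largest size of a planar set with
distinct abscissae which has at most $t$ points on any line, no cup with
more than $a$ edges, and no cap with more than $b$ edges. Cups and caps
are always strictly convex. Erd\H{o}s and Szekeres \cite{ES35} proved that
$$
F_2(a,b)=\binom{a+b}{a}.
$$
This formula underlies their bound for the convex polygon problem, as
well as the bounds of Suk \cite{Suk} and of Holmsen, Mojarrad, Pach and
Tardos \cite{HMPT}.

Two earlier works are closest to ours. Moshkovitz and Shapira \cite{MS}
explained the binomial coefficient by labelling the points injectively
with down-sets of an $a\times b$ grid or, equivalently, with words in two
letters. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} took
up the case of arbitrary $t$. In our notation they proved
$$
\frac t2\binom{a+b}{a}-\frac{t-2}{2}\binom{a+b-2}{a-1}
\le F_t(a,b)\le c\,\bigl(t+\min(a,b)\bigr)\binom{a+b}{a}.
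\eqno(1)
$$
Their upper bound combines the labelling of \cite{MS} with Beck's theorem
on lines spanned by a point set, which supplies the absolute constant $c$.
For fixed $t\ge3$, the bounds (1) leave even the order of magnitude open.

The difficulty is that collinear points may receive the same label. We
therefore give each point a whole set of words, which doubles with every
line responsible for an ambiguity. A point lying on many such lines has
exponentially many words, and so puts little weight on each of them. An
elementary count then removes the term $\min(a,b)$ from (1).

The exact answer involves the parity of words. We prove that for all
$t\ge36$ and $a,b\ge1$
$$
F_t(a,b)=\frac t2\binom{a+b}{a}-\frac{t-2}{2}\,e(a,b),
\eqno(2)
$$
where $e(a,b)=0$ if $a$ and $b$ are both odd, and
$e(a,b)=\binom{\lfloor (a+b)/2\rfloor}{\lfloor a/2\rfloor}$ otherwise.
Thus neither side of (1) is sharp in general. For $3\le t\le35$ we do not
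obtain the exact value, but we show that the right side of (2) is a lower
bound which is within a factor of $3$ of the truth.

The extremal sets come from a linear projection of words to the plane.
The same projection applies to convex polygons. Let $ES_\ell(n)$ be the
least $N$ such that any $N$ points in the plane contain $\ell$ collinear
points or the vertices of a convex $n$-gon. The construction in
\cite{CFHMSV} has $(3\ell-1)2^{n-5}$ points. Ours has $(\ell-1)2^{n-3}$
points for odd $n$, and asymptotically as many for even $n$. Any further
increase of the coefficient of $\ell$ for an odd $n$ would disprove the
Erd\H{o}s--Szekeres conjecture.

Section 2 contains the definitions and a pairing of words. In Section 3
we attach a set of words to each point. In Section 4 we count the points
that share a word and obtain the upper bound for all $t$. Section 5
sharpens it for $t\ge36$. The construction in Section 6 completes the
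proof of (2), and Section 7 treats convex polygons.

\section{Cups, caps and words}

Let $X$ be a finite planar set with distinct abscissae. We write $x<y$ if
$x$ is to the left of $y$. A sequence $x_0<\dots<x_k$ is a {\em cup} of
{\em length} $k$ if the slopes of its successive edges strictly increase,
and a {\em cap} of length $k$ if they strictly decrease. A single point
is a cup and a cap of length $0$.

Fix integers $t\ge2$ and $a,b\ge1$. We call $X$ {\em admissible} if it has
at most $t$ points on each line, its cups have length at most $a$, and its
caps have length at most $b$.\medskip

{\bf Example 1.} Let $a=b=1$. Three non-collinear points form a cup or a
cap of length $2$. So an admissible set lies on a line, and
$F_t(1,1)=t$.\medskip

Denote by ${\bf W}(a,b)$ the set of words with $a$ letters $A$ and $b$
letters $B$. Reading $A$ as the step $(1,0)$ and $B$ as the step $(0,1)$,
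we regard such a word as a lattice path from $(0,0)$ to $(a,b)$. Any two
points of one path are comparable in the coordinatewise order.

An {\em inversion} of a word is a pair of places at which a $B$ precedes
an $A$. A word is {\em even} or {\em odd} according to its number of
inversions. Exchanging two different adjacent letters changes the parity.
Let $E$ and $O$ be the numbers of even and odd words in ${\bf W}(a,b)$.

Cut a word into {\em blocks} $w_1w_2,\ w_3w_4,\dots$, leaving the last
letter aside if the length is odd. A block is {\em mixed} if it is $AB$ or
$BA$.\medskip

{\bf Definition.} The {\em partner} of a word is obtained by reversing
its last mixed block. A word without mixed blocks is {\em single}.\medskip

This is the familiar involution that evaluates the Gaussian binomial
coefficient at $q=-1$. Partners have opposite parities. A single word is
even, since each of its letters $A$ is preceded by an even number of
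letters $B$. Counting the arrangements of the blocks $AA$ and $BB$, we see
that ${\bf W}(a,b)$ has exactly $e(a,b)$ single words. Hence there are $O$
pairs of partners, $E-O=e(a,b)$, and the right side of (2) equals
$$
tO+e(a,b)=E+(t-1)O.
$$

{\bf Example 2.} The set ${\bf W}(2,2)$ consists of the single words
$AABB$ and $BBAA$ and of the pairs $\{ABAB,ABBA\}$ and $\{BAAB,BABA\}$.
The set ${\bf W}(3,3)$ splits into ten pairs.

\section{The cube of a point}

In Sections 3--5 the set $X$ is admissible. For $x\in X$ and a real
$\theta$, consider only cups and caps all of whose slopes are less than
$\theta$. Let $u^-_x(\theta)$ be the greatest length of such a cup
{\em ending} at $x$, and $v^-_x(\theta)$ the greatest length of such a cap
{\em starting} at $x$. Define $u^+_x(\theta)$ and $v^+_x(\theta)$ in the
same way with slopes at most $\theta$, and put
$p^\pm_x=(u^\pm_x,v^\pm_x)$.

If $x<y$ and the line $xy$ has slope $\theta$, then
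$$
u^+_y(\theta)>u^-_x(\theta),\qquad v^+_x(\theta)>v^-_y(\theta).
\eqno(3)
$$
Indeed, the edge $xy$ can be added at the end of a cup counted by
$u^-_x(\theta)$, and at the beginning of a cap counted by $v^-_y(\theta)$.

As $\theta$ increases, the point $p^-_x(\theta)$ starts at $(0,0)$ and
moves monotonically in the rectangle $[0,a]\times[0,b]$. It makes finitely
many {\em jumps} $p^+_x(\theta)-p^-_x(\theta)\ne(0,0)$.\medskip

{\bf Definition.} The line through $x$ of slope $\theta$ is {\em special}
for $x$ if both coordinates of $p^+_x(\theta)-p^-_x(\theta)$ are positive.
The {\em degree} $d(x)$ is the number of lines special for $x$.\medskip

We now turn the jumps of $x$, in their order, into words. For a jump
$(i,0)$ write $A^i$, and for a jump $(0,j)$ write $B^j$. For a jump
$(i,j)$ with $i,j\ge1$ write either
$$
AB\,A^{i-1}B^{j-1}\qquad\text{or}\qquad BA\,A^{i-1}B^{j-1}.
$$
If the jumps add up to $(u,v)$, finish with $A^{a-u}B^{b-v}$. The set
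$Q(x)\subset{\bf W}(a,b)$ of all resulting words is the {\em cube} of $x$.
It has $2^{d(x)}$ elements, and exactly half of them are odd if
$d(x)\ge1$. Every path in $Q(x)$ passes through all the points
$p^\pm_x(\theta)$.\medskip

{\bf Example $1'$.} Take $t$ collinear points and $a=b=1$. The cube of the
leftmost point is $\{BA\}$, and that of the rightmost point is $\{AB\}$.
The line is special for the other $t-2$ points, whose cube is
$\{AB,BA\}$.\medskip

For a word $w\in{\bf W}(a,b)$ put $X_w=\{x\in X:\ w\in Q(x)\}$.\medskip

{\bf Lemma 1.} {\em The line through two points of $X_w$ is special for at
least one of them. No line contains more than $t-1$ points of
$X_w$.}\medskip

{\bf Proof.} Let $x<y$ belong to $X_w$, and evaluate all functions at the
slope of $xy$. The four points $p^\pm_x,p^\pm_y$ lie on the path $w$, so
they are pairwise comparable. The inequalities (3) are unchanged if we
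exchange $x$ with $y$ and $u$ with $v$. We may therefore assume that
$p^-_y\le p^-_x$.

Then $u^+_y>u^-_x\ge u^-_y$. Suppose that the line is not special for $y$,
so that $v^+_y=v^-_y$. From $u^+_y>u^-_x$ and comparability we get
$p^-_y\le p^-_x\le p^+_y$, whence $v^-_x=v^-_y=v^+_y$. By (3), $v^+_x$
exceeds this common value. Comparability now gives $p^+_x\ge p^+_y$, and
so $u^+_x\ge u^+_y>u^-_x$. Both coordinates of $p_x$ jump, and the line is
special for $x$.

It follows that a line is special for all but at most one of its points in
$X_w$. If $u_x$ jumps at $\theta$, then some cup ending at $x$ has last
slope $\theta$. If $v_x$ jumps at $\theta$, then some cap starting at $x$
has first slope $\theta$. So a line special for $x$ has points of $X$ on
both sides of $x$. Hence a line is special for at most $t-2$ points, and
the second assertion follows. $\blacksquare$\medskip

For $t=2$ the lemma says that the cubes are disjoint, which is the
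classical bound.

\section{Points with a common word}

Lemma 1 forces the points of small degree in $X_w$ to be few or nearly
collinear. Let $K_D=K_D(w)$ be the number of points of $X_w$ of degree at
most $D$.\medskip

{\bf Lemma 2.} {\em Let $D\ge0$, and let $r$ be the largest number of
these $K_D$ points on one line. Then}
$$
K_D\le rD+1\qquad\text{\em and}\qquad K_D\le t-1+2D^2.
$$

{\bf Proof.} Call the set of these points $Y$ and put $K=K_D$. We may
assume that $K\ge2$. For a line $\lambda$ spanned by $Y$, put
$r_\lambda=|\lambda\cap Y|$. By Lemma 1, $\lambda$ is special for at least
$r_\lambda-1$ points of $Y$. Therefore
$$
\sum_\lambda(r_\lambda-1)\le DK.
\eqno(4)
$$
In particular $D\ge1$. Counting ordered pairs of points gives
$$
K(K-1)=\sum_\lambda r_\lambda(r_\lambda-1)\le rDK,
$$
which is the first inequality.

Take a line $\lambda_0$ with $r$ points of $Y$. For each of these points,
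the other lines through it contribute $K-r$ to the sum in (4). Different
points give different lines. Hence $r(K-r)\le DK$, that is,
$$
(r-D)(K-r)\le Dr.
$$
If $r\ge2D$, this gives $K-r\le2D$, and so $K\le t-1+2D$ by Lemma 1. If
$r<2D$, the first inequality gives $K\le(2D-1)D+1\le2D^2$.
$\blacksquare$\medskip

We shall use the identity
$$
\sum_{D\ge h}D^22^{-D}=2^{1-h}(h^2+2h+3).
\eqno(5)
$$

{\bf Theorem 1.} {\em For all $t\ge2$ and $a,b\ge1$,}
$$
F_t(a,b)\le\min\Bigl(t,\ \frac t2+6\Bigr)\binom{a+b}{a}.
$$

{\bf Proof.} Let every point divide a unit of weight equally among the
words of its cube. A word $w$ receives
$$
\sum_{x\in X_w}2^{-d(x)}=\sum_{D\ge0}K_D\,2^{-D-1}.
$$
Since $K_D\le(t-1)D+1$, this is at most $t$. Using instead $K_0\le1$, the
second inequality of Lemma 2 for $D\ge1$, and (5), we bound it by
$\frac12+\frac{t-1}2+6$. It remains to sum over all words.
$\blacksquare$

\section{The exact upper bound}

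To reach (2) we move the weight of the points of positive degree to odd
words. First we describe the words shared by many points of degree at
most $1$.\medskip

{\bf Lemma 3.} {\em Suppose that $j=K_1(w)\ge4$. Then the $j$ points of
$X_w$ of degree at most $1$ lie on a line $\lambda_w$. If $x\in X_w$ is
not on $\lambda_w$, then at least $j-1$ of these points have degree $1$
and lie on special lines of $x$. In particular, $d(x)\ge j-1$.}\medskip

{\bf Proof.} By Lemma 2, some line $\lambda$ contains $r\ge j-1$ of the
$j$ points. By Lemma 1, at least $r-1$ of them have $\lambda$ as their
only special line. Let $x\in X_w$ lie off $\lambda$. The lines joining $x$
to these $r-1$ points are distinct, and by Lemma 1 they are special for
$x$. So $d(x)\ge r-1\ge2$. Thus none of the $j$ points lies off $\lambda$,
and $r=j$. $\blacksquare$\medskip

{\bf Theorem 2.} {\em If $t\ge36$, then $F_t(a,b)\le E+(t-1)O$ for all
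$a,b\ge1$.}\medskip

{\bf Proof.} By Lemmas 1 and 3, $K_1(w)\le t-1$ for every $w$. Call a word
{\em full} if it is odd and $K_1(w)=t-1$. Each point now distributes a
unit of weight as follows. A point of degree $0$ gives it to the only word
of its cube. A point of degree $1$ gives it to the only odd word of its
cube. A point of degree at least $2$ divides it equally among the odd
words of its cube that are not full.

A) We check that the last rule makes sense, and that a point $x$ of degree
$d\ge2$ gives any one word at most
$$
2^{1-d}\ \text{ if }d<t-2,\qquad\quad 2^{2-d}\ \text{ if }d\ge t-2.
\eqno(6)
$$
Suppose that $w\in Q(x)$ is full. The line $\lambda_w$ already contains
$t-1$ points of $X_w$ of degree at most $1$, so $x\notin\lambda_w$ by
Lemma 1. By Lemma 3, $d\ge t-2$. Thus for $d<t-2$ none of the $2^{d-1}$
odd words of $Q(x)$ is full.

Let $d\ge t-2$. For each full $w\in Q(x)$, Lemma 3 gives $t-2$ points of
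$X_w$ of degree $1$ on the special lines of $x$. A point of degree $1$ has
only one odd word, so different full words give disjoint sets of points.
The special lines of $x$ contain at most $d(t-1)$ points besides $x$.
Hence the number of full words in $Q(x)$ is at most
$$
\frac{d(t-1)}{t-2}\le2d\le2^{d-2}.
$$
At least $2^{d-2}$ odd words remain, and (6) follows.

B) An even word receives at most $K_0\le1$, and a full word receives
exactly $t-1$. It remains to show that an odd word $w$ with
$j=K_1(w)\le t-2$ receives at most $t-1$. For $h\ge1$ put
$$
T(h)=\sum_{x\in X_w,\ d(x)\ge h}2^{1-d(x)}
    =\sum_{D\ge h}(K_D-K_{h-1})\,2^{-D}.
$$
This is a non-increasing function of $h$. Lemma 2 and (5) give
$$
T(2)\le\frac{t-1-j}{2}+11.
$$
For $h=t-24\ge12$ they give
$$
T(t-24)\le2^{1-h}(2h^2+5h+29)\le\frac{377}{2048}<\frac14.
$$

C) If $j\le t-24$, then by (6) the word $w$ receives at most
$$
j+T(2)+T(t-2)\le\frac{t-1+j}{2}+11+\frac14<t-1.
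$$
If $t-23\le j\le t-2$, we apply Lemma 3. A point of degree at least $2$
gives $w$ at most $\frac12$. So the points on $\lambda_w$ give at most
$$
j+\frac{t-1-j}{2}\le t-\frac32.
$$
The points of $X_w$ off $\lambda_w$ have degree at least $j-1\ge t-24$. By
(6) they give at most $2T(t-24)<\frac12$. Again the total is less than
$t-1$.

Summing over all words, we obtain $|X|\le E+(t-1)O$. $\blacksquare$

\section{The realization of words}

We now go from words to points. A single word will give one point, and a
pair of partners will give $t$ collinear points. With a view to the next
section, we allow the number of letters $A$ to vary.

Let $W$ be a set of words of length $m\ge2$ which is closed under taking
partners. Suppose that the number $a(w)$ of letters $A$ has the same
parity for all $w\in W$, and put $\Gamma=\mathbb Z+a(w)/2$. Note that
$\Gamma=-\Gamma$. A {\em gap} is an open interval between two consecutive
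elements of $\Gamma$.\medskip

{\bf Definition.} The {\em profile} of $w\in W$ is the sequence
$H=(H_i)_{i\in\mathbb Z}$ given by
$$
H_i=a(w_1\dots w_i)-\frac{a(w)}2\quad(0\le i\le m),\qquad
H_{i+m}=i-H_i\quad(i\in\mathbb Z).
$$

The two rules agree, because $H_m=-H_0$. The terms of a profile lie in
$\Gamma$, its increments are $0$ or $1$, and $H_{i+2m}=H_i+m$. The terms
$H_0,\dots,H_{m-1}$ determine the profile and the word. Reversing a mixed
block $w_iw_{i+1}$ changes only one of these terms, namely $H_i$, and
changes it by $1$.

We form one {\em cluster} for each single word and one for each pair of
partners. The cluster of a single word consists of its profile. The
cluster of a pair consists of $t$ equally spaced points on the segment
joining the two profiles, the ends included. Every member of a cluster is
a non-decreasing sequence with $H_{i+m}=i-H_i$.

List the indices $0,\dots,m-1$ with the even ones first and the odd ones
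after them, each group in increasing order. Let $\rho(i)$ be the place of
$i$ in this list.\medskip

{\bf Lemma 4.} {\em Let $H$ and $H'$ be members of different clusters.
Then $H\ne H'$, and at the first index $i$ of the list with $H_i\ne H'_i$
both values belong to $\Gamma$.}\medskip

{\bf Proof.} The terms at the even indices of the list lie in $\Gamma$. So
suppose that $H$ and $H'$ agree at all these indices. Then also
$H_m=H'_m$. For an odd $i<m$, the number $H_{i+1}-H_{i-1}$ counts the
letters $A$ in the block $w_iw_{i+1}$. Hence the underlying words have
their mixed blocks in the same places and agree outside them.

Since the clusters are different, these words differ in a mixed block
other than the last. Let $w_iw_{i+1}$ be the first block in which they
differ. Then $i$ is the first index of the list with $H_i\ne H'_i$, and
both values lie in $\Gamma$. $\blacksquare$\medskip

Let $\xi_i$ be the unit vector with polar angle $\pi i/m-\pi/2$, so that
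$\xi_{i+m}=-\xi_i$. We send each member $H$ of each cluster to the point
$$
\sum_{i=0}^{m-1}\varepsilon^{\rho(i)}H_i\,\xi_i ,
$$
where $\varepsilon>0$ is small. In the difference of the images of $H'$
and $H$, the first index $i$ of the list with $H_i\ne H'_i$ dominates. So
the images are distinct. The direction from the image of $H$ to that of
$H'$ is close to $\xi_i$ if $H'_i>H_i$. Otherwise it is close to
$\xi_{i+m}$, and then $H'_{i+m}>H_{i+m}$. Choose $\varepsilon$ so that all
these angular errors are less than $\pi/(2m)$.

The image of each cluster is collinear. Translate the images of the
clusters by generic vectors, so small that the angular errors remain less
than $\pi/(2m)$. After this, three points are collinear only if they
belong to one cluster. We denote the resulting set by $X(W)$, and the
sequence behind a point $x$ by $H(x)$. The set $X(W)$ has at most $t$
points on a line.

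If the direction from $x$ to $y$ has polar angle $\varphi\in\mathbb R$,
its {\em type} is the integer $i$ with
$|\varphi-(\pi i/m-\pi/2)|<\pi/(2m)$. By construction
$$
H_i(x)<H_i(y).
$$
By Lemma 4, both values lie in $\Gamma$ unless $x$ and $y$ are in one
cluster.

A finite or infinite path $\dots,x_{k-1},x_k,\dots$ {\em turns left} if
its edges $x_{k-1}x_k$ have polar angles $\varphi_k$ with
$0<\varphi_{k+1}-\varphi_k<\pi$. Let $i_k$ be the corresponding types, and
put
$$
I_k=[H_{i_k}(x_{k-1}),\ H_{i_k}(x_k)].
$$

{\bf Lemma 5.} {\em For a path in $X(W)$ that turns left, each interval
$I_k$ meets a gap, and no gap meets two of these intervals.}\medskip

{\bf Proof.} Each $I_k$ has positive length and so meets a gap. The types
do not decrease, hence $H_{i_k}(x_k)\le H_{i_{k+1}}(x_k)$. Thus the
intervals follow one another in increasing order and have disjoint
interiors.

If the $k$th edge joins different clusters, then $I_k$ has its ends in
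$\Gamma$. It contains every gap that it meets, and no other interval can
meet such a gap. Now suppose that some gap meets two intervals. It also
meets all intervals between them, so it meets two consecutive ones. Each
of the two corresponding edges lies within a cluster. Their three vertices
are therefore collinear, which is impossible on a path that turns left.
$\blacksquare$\medskip

{\bf Theorem 3.} {\em For all $t\ge2$ and $a,b\ge1$,
$$
F_t(a,b)\ge\frac t2\binom{a+b}{a}-\frac{t-2}{2}\,e(a,b),
$$
and equality holds whenever $t\ge36$.}\medskip

{\bf Proof.} Take $W={\bf W}(a,b)$ and $m=a+b$. The set $X(W)$ has
$tO+e(a,b)$ points, which is the stated number. All its points have
$$
H_0=-a/2,\qquad H_m=a/2,\qquad H_{2m}=a/2+b.
$$
So no direction has a type divisible by $m$. In particular, no direction
is vertical, and the abscissae are distinct.

A cup read from left to right turns left, with types between $1$ and
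$m-1$. Its intervals lie in $[-a/2,a/2]$, which contains $a$ gaps. By
Lemma 5 its length is at most $a$. A cap read from right to left turns
left, with types between $m+1$ and $2m-1$. Its intervals lie in
$[a/2,a/2+b]$, so its length is at most $b$. Thus $X(W)$ is admissible.
The equality for $t\ge36$ follows from Theorem 2. $\blacksquare$\medskip

{\bf Example $2'$.} For $t\ge36$ we get $F_t(2,2)=2t+2$ and
$F_t(3,3)=10t$. The lower bound in (1) is $2t+2$ in the first case and
$7t+6$ in the second.\medskip

{\bf Corollary.} {\em For all $t\ge2$ and $a,b\ge1$,}
$$
\frac t3\binom{a+b}{a}\le F_t(a,b)\le t\binom{a+b}{a}.
$$

{\bf Proof.} The upper bound is in Theorem 1. For the lower bound it
suffices, by Theorem 3, to show that $3e(a,b)\le\binom{a+b}{a}$. This is
clear if $a$ and $b$ are odd. Otherwise we may assume by symmetry that $a$
is even, and then
$$
\binom{a+b}{a}\Big/e(a,b)
=\prod_{i=1}^{a/2}\frac{2\lceil b/2\rceil+2i-1}{2i-1}\ge3.
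\qquad\blacksquare
$$

\section{Convex polygons}

Write $ES(n)=ES_3(n)$. Erd\H{o}s and Szekeres \cite{ES60} constructed
$2^{n-2}$ points in general position with no convex $n$-gon, and they
conjectured that $ES(n)=2^{n-2}+1$. Other constructions of this size were
given by Baek and Balko \cite{BB}. The next theorem has the same value at
$\ell=3$. For $\ell\ge4$ it exceeds the bound $(3\ell-1)2^{n-5}$ of
\cite{CFHMSV} when $n=5$ and when $n\ge7$.\medskip

{\bf Theorem 4.} {\em For all $\ell,n\ge3$,}
$$
ES_\ell(n)>\left\{\begin{array}{ll}
(\ell-1)2^{n-3} & \text{\em if $n$ is odd,}\\[2pt]
(\ell-1)2^{n-3}-(\ell-3)2^{n/2-2} & \text{\em if $n$ is even.}
\end{array}\right.
$$

{\bf Proof.} Put $t=\ell-1$ and $m=n-1$. Let $W$ consist of the $2^{n-2}$
words of length $m$ with an odd number of letters $A$, and let $s$ be the
number of single words in $W$. If $n$ is odd, then $s=0$. If $n$ is even,
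a single word of $W$ consists of $n/2-1$ blocks $AA$ or $BB$ followed by
$A$, so $s=2^{n/2-1}$. The set $X(W)$ has $t(2^{n-2}-s)/2+s$ points, which
is the stated number. No $\ell$ of them are collinear.

Take a convex $q$-gon in $X(W)$ and run around it counterclockwise without
end in either direction. This path turns left, and $i_{k+q}=i_k+2m$. Hence
$I_{k+q}=I_k+m$. Choose a gap meeting each of $I_1,\dots,I_q$. By Lemma 5
these gaps are distinct modulo $m$. Therefore $q\le m=n-1$.
$\blacksquare$\medskip

A simple covering argument shows how much room is left in the coefficient
of $\ell$.\medskip

{\bf Proposition 1.} {\em Let $\ell,n\ge3$ and $g=ES(n)$. Then}
$$
ES_\ell(n)\le\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor(\ell-1)+g^4+1.
$$

{\bf Proof.} Let $X$ have at least two points, no $\ell$ collinear points
and no convex $n$-gon. A maximal subset of $X$ in general position has
fewer than $g$ points, and the lines it spans cover $X$. Call one of these
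lines {\em heavy} if it contains more than $g^2$ points of $X$. The other
lines contain at most $g^4$ points in all.

Suppose that there are $k=\lceil g/2\rceil$ heavy lines. We choose two
points of $X$ on each of them, one point at a time. Each new point must
avoid the earlier points, the lines spanned by them, and the other $k-1$
of our heavy lines. None of the lines to be avoided is the current line,
since at most one earlier point lies on it. So at most
$\binom g2+k\le g^2$ points are excluded, and the choice is possible. We
obtain $2k\ge g$ points in general position, a contradiction. Hence there
are at most $\lfloor(g-1)/2\rfloor$ heavy lines, each with at most
$\ell-1$ points. $\blacksquare$\medskip

{\bf Corollary.} {\em If $n$ is odd and $ES(n)=2^{n-2}+1$, then
$ES_\ell(n)=2^{n-3}\ell+O_n(1)$ as $\ell\to\infty$.}
$\blacksquare$\medskip

Since $ES(5)=9$ (see \cite{MoSo}), we have $ES_\ell(5)=4\ell+O(1)$
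unconditionally.\medskip

{\bf Remarks.} 1. We have not tried to optimize the constant $36$. Formula
(2) also holds for $t=2$. We do not know for which $t$ between $3$ and
$35$ it holds for all $a$ and $b$.

2. Theorem 4 is only a lower bound. Equality in it for $\ell=3$ is the
Erd\H{o}s--Szekeres conjecture.

\end{document}
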